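\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\TL}{\tilde O}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\KSP}{\textsc{Kssp}}
\newcommand{\BMM}{\textsc{Bmm}}
\newcommand{\PRB}{\textsc{Probe}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\title{$k$ Shortest Simple Paths in Unweighted Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Listing the $k$ shortest simple paths from $s$ to $t$ is one of the oldest problems on directed graphs (Yen, Management Science 1971). For unweighted graphs, (Roditty and Zwick, ICALP 2005) gave a combinatorial algorithm that takes $\TL(km\sqrt n)$ time\footnote{$\TL$ suppresses factors polylogarithmic in $n$ and $k$, and $\omega$ is the exponent of matrix multiplication.}, and (Vassilevska Williams, SODA 2011) obtained $\TL(kn^{\omega})$ time using fast matrix multiplication. Both bounds are $k$ times the cost of finding the second shortest path. {\em Must this cost be paid again for every path?}

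We show that the answer is no. We give a randomized algorithm that takes $\TL(n^{\omega}+kn^2)$ time, and a randomized combinatorial algorithm that takes $\TL(m\sqrt{nk}+kn^2)$ time. Both extend to small positive integer weights. We reduce the problem to computing replacement paths in $O(k)$ slowly changing versions of the graph, and let all versions share the multi-scale landmarks that (Gupta, Jain and Modi, PODC 2020) designed for multiple sources. We also prove that the term $m\sqrt{nk}$ is necessary for combinatorial algorithms under the Boolean Matrix Multiplication conjecture. On dense graphs this settles the combinatorial complexity of the problem, at $n^{2.5}\sqrt k$, for all $k\le n$, up to $n^{o(1)}$ factors.
\end{abstract}

\section{Introduction}
Many applications need a ranked list of short routes between two vertices and have no use for a route that repeats a vertex. This leads to the following classical problem, on a graph with $n$ vertices and $m$ edges.

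\medskip
{\bf $k$ Shortest Simple Paths Problem} (\KSP): {\it Given a directed graph $G$, vertices $s\neq t$ and an integer $k$, output $k$ simple $st$ paths such that no other simple $st$ path is shorter than any of them. If there are fewer than $k$ simple $st$ paths, output all of them.}
\medskip

Yen \cite{Yen71} and Lawler \cite{Law72} solved this problem with $O(kn)$ shortest path computations, that is, in $\TL(kmn)$ time. Gotthilf and Lewenstein \cite{GL09} improved the logarithmic factors. Roditty and Zwick \cite{RZ12} reduced \KSP{} to $O(k)$ computations of a {\em second} shortest simple path, and solved the latter in $\TL(m\sqrt n)$ time in unweighted graphs. This gives $\TL(km\sqrt n)$ time, and their algorithm was later derandomized \cite{ACC19}. For integer weights of absolute value at most $W$, Vassilevska Williams \cite{VW11} found the second shortest path in $\TL(Wn^{\omega})$ time, which gives $\TL(kWn^{\omega})$ time for \KSP. Here $\omega<2.372$ \cite{ADVXXZ25}, and a recent preprint \cite{OAI26} gives $\omega\le 9/4$.

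The case $k=2$ is well understood for combinatorial algorithms. Vassilevska Williams and Williams \cite{VWW18} showed that $m\sqrt n$ is essentially the right bound, assuming the Boolean Matrix Multiplication (\BMM) conjecture. The dependence on $k$ is not understood. All the upper bounds above multiply the cost of the case $k=2$ by $k$, while the lower bound does not grow with $k$. For dense unweighted graphs this leaves a gap between $n^{2.5}$ and $kn^{2.5}$. We show that the answer lies strictly in between.

\begin{theorem}\label{thm:comb}
A randomized combinatorial algorithm solves \KSP{} in unweighted directed graphs in $\TL(m\sqrt{nk}+kn^2)$ time. With edge weights in $\{1,\dots,W\}$ it takes $\TL(m\sqrt{Wnk}+kWn^2)$ time.
\end{theorem}

With fast matrix multiplication, the first term does not depend on $k$ at all.

\begin{theorem}\label{thm:alg}
A randomized algorithm solves \KSP{} in unweighted directed graphs in $\TL(n^{\omega}+kn^2)$ time. With edge weights in $\{1,\dots,W\}$ it takes $\TL(Wn^{\omega}+kWn^2)$ time.
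\end{theorem}

Both algorithms are correct with high probability. Theorem \ref{thm:alg} improves on \cite{VW11} by a factor of $\min\{k,n^{\omega-2}\}$. In an unweighted graph it finds the first $n^{\omega-2}$ paths within the time bound known for the second one, and each further path costs about one search of a dense graph. Theorem \ref{thm:comb} improves on \cite{RZ12} by a factor of $\min\{\sqrt k,\,m/n^{1.5}\}$. Its first term cannot be improved.

\begin{theorem}\label{thm:lower}
Fix $0<\gamma<1$, $1+\gamma\le\beta\le2$ and $\epsilon>0$, and let $k=\lceil n^{\gamma}\rceil$ and $m=\lceil n^{\beta}\rceil$. Under the \BMM{} conjecture, no combinatorial algorithm solves \KSP{} in $O\big((m\sqrt{nk})^{1-\epsilon}\big)$ time in unweighted directed graphs with $O(n)$ vertices and $O(m)$ edges.
\end{theorem}

So Theorem \ref{thm:comb} is conditionally optimal for unweighted graphs whenever $k\le m^2/n^3$. For dense graphs this is the whole range $k\le n$. We do not show that the term $kn^2$ is necessary, or that Theorem \ref{thm:alg} is optimal. For $m\le n^{1.5}$, the bound of Theorem \ref{thm:comb} is no better than that of \cite{RZ12}.

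\subsection{Related Work}
The difficulty of \KSP{} comes from asking for simple paths in a directed graph. If vertices may repeat, Eppstein's algorithm \cite{Epp98} takes $O(m+n\log n+k)$ time. In undirected graphs, Katoh, Ibaraki and Mine \cite{KIM82} need $O(k)$ shortest path computations. In directed graphs, Roditty \cite{Rod10} gave a $3/2$-approximation, and Bernstein \cite{Ber10} gave a $(1+\epsilon)$-approximation in near-linear time per path. Carlyle and Wood \cite{CW05} combined the enumeration of all paths below a length threshold with binary search. Agarwal and Ramachandran \cite{AR16} studied the all-pairs version. For large weights, the recent subcubic algorithm for all-pairs shortest paths \cite{AV26} speeds up each second shortest path computation, but leaves the factor $k$ in place.

Our tools come from the study of replacement paths. The single source version was solved in $\TL(m\sqrt n+n^2)$ time by Chechik and Cohen \cite{CC19} for undirected graphs and by Chechik and Magen \cite{CM20} for directed graphs. Gupta, Jain and Modi \cite{GJM20} handled $\sigma$ sources of an undirected graph in $\TL(m\sqrt{n\sigma}+\sigma n^2)$ time. Their main idea, the {\em scaling trick}, serves a failure at distance about $2^j$ by landmarks sampled at a rate of about $2^{-j}$. Harada and Izumi \cite{HI26} extended the bound to directed graphs by placing all the cases in one auxiliary graph. These algorithms work on one fixed graph and do not address \KSP.

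\section{Previous Approach: Roditty and Zwick \cite{RZ12}}\label{sec:prev}
We first recall where the factor $k$ comes from. Store the paths found so far in a trie. Every other simple $st$ path follows the trie for a while and then leaves it. The trie has $O(k)$ branching nodes, and one shortest path computation finds the best way to leave at such a node. The remaining nodes form $O(k)$ unbranched {\em chains}, each with up to $n$ possible exits. Finding the best way to leave a chain is a second shortest path problem in the graph obtained by deleting the prefix above the chain.

Roditty and Zwick solve this problem by looking at the detour, the part of the new path that lies off the old one.
\begin{enumerate}
\item Detours with at most $\sqrt n$ edges are found by $O(\sqrt n)$ searches. Each search starts from many exits that are spaced far apart.
\item A longer detour contains one of $\TL(\sqrt n)$ random landmarks. It is found by searching from and to every landmark.
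\end{enumerate}

Each chain deletes its own prefix, so each chain works in its own graph. The prefixes of two neighbouring chains may differ in $\Omega(n)$ vertices. Moreover, a chain is known only after the search that discovers its path has finished. Thus all $\TL(\sqrt n)$ searches are repeated for every chain.

\section{Our Approach}
We describe the ideas for unweighted graphs.

The first observation is that most of a prefix need not be deleted. Suppose that we know {\em all} simple $st$ paths of length at most $\lambda$. If a short continuation of a prefix runs back into that prefix, then cutting out the cycle gives a shorter simple path, which we already know. So the continuation passes through a vertex at which the trie branches. We call these vertices {\em gates}, and we delete only the gates. During a depth first traversal of the trie, the set of gates above the current node changes $O(k)$ times, one vertex at a time. We are left with $O(k)$ slowly changing versions of $G$. In each version we want the distance from every vertex $p$ to $t$ when one more vertex $u$ fails.

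This is where we use the scaling trick of \cite{GJM20}. Let $u$ lie on the shortest path from $p$ to $t$, at distance about $2^jh$ from $p$. A path from $p$ with fewer edges than that cannot meet $u$. So the replacement path begins with an ordinary shortest path to a landmark, even if there are only $\TL(n/(2^jh))$ landmarks. There are about $2^jh$ such failures, so each scale costs $\TL(n)$ per vertex $p$. The failures within distance $h$ cost $O(mh)$ in total.

The trick needs only {\em failure-free} distances to landmarks, and these can be carried from one version to another in $\TL(n^2)$ time. We therefore search from the landmarks once, for all versions together. The total time is $\TL(mn/h+k(mh+n^2))$, and $h=\sqrt{n/k}$ gives Theorem \ref{thm:comb}. The $k$ versions play the role of the $\sigma$ sources in \cite{GJM20}. Moreover, a landmark of scale $j$ has to be reached only by paths with $2^jh$ edges. The method of Yuster and Zwick \cite{YZ05} computes all such distances in $\TL(n^{\omega})$ time, even for $h=1$. This gives Theorem \ref{thm:alg}.

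One obstacle remains. To share the work we must know the gates in advance, but the gates are determined by the paths that we are looking for. We break this circle with $O(\log n)$ rounds, each of which raises the threshold from $\lambda$ to $\lambda+\theta$. A round builds its tables from the {\em old} gates only. We split a new path at the point where it has fallen $\theta$ behind a shortest path from the start of its chain. After this point, running back into the prefix would save at least $\theta$ and produce an old path, so the old gates suffice. Before this point we can afford an additive error of $\theta$, and we give a simple near-linear time search with this error. The error does no harm, because each round still shrinks the range of the $k$-th length by a constant factor, and it vanishes when $\theta=1$.

Sections \ref{sec:far} and \ref{sec:near} follow the auxiliary graph of \cite{GJM20} in the form given by Harada and Izumi \cite{HI26}. We reprove it because we need vertex failures, weights and truncated landmark distances. Section \ref{sec:many} uses the standard divide and conquer for offline dynamic problems \cite{Epp94}. Harada and Terao \cite{HT26} recently combined such halving with Floyd--Warshall updates for multiple failures. The search in Section \ref{sec:lists} is in the spirit of the approximation algorithms \cite{Rod10,Ber10}. The main new steps are the reduction in Section \ref{sec:reduction} and the lower bound in Section \ref{sec:lower}.

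\section{Notation}
\begin{itemize}
\item $G=(V,E)$ is a directed graph without loops or parallel edges, with weights $w(x,y)\in\{1,\dots,W\}$. We assume $m\ge n$. We also assume $W\le n$, since otherwise Yen's algorithm already meets our bounds.
\item A {\em path} is always simple, while a {\em walk} may repeat vertices. $|P|$ is the total weight of $P$, $P[x,y]$ is its subpath from $x$ to $y$, and $P+Q$ is a concatenation.
\item $G-Y$ is $G$ with the vertices of $Y$ deleted, and $\dist_H(x,y)$ is the distance from $x$ to $y$ in $H$.
\item For an $st$ path $P=u_0u_1\dots u_\ell$, we write $P_a$ for the prefix $P[s,u_a]$. An $st$ path {\em leaves $P$ at $u_a$} if it has $P_a$, but not $P_{a+1}$, as a prefix.
\item $\KK(\lambda)$ is the set of all $st$ paths of length at most $\lambda$.
\item A {\em $Y$-path} is a path with no internal vertex in $Y$. $d_Y(p,r)$ is the least length of a $Y$-path from $p$ to $r$, and $d^{\,b}_Y(p,r)$ is the least length of one with at most $b$ edges.
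\item We assume that two $n\times n$ matrices can be multiplied with $\TL(n^{\omega})$ arithmetic operations. {\em With high probability} means with probability at least $1-n^{-c}$, for a constant $c$ of our choice.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
Let $h$ be an integer parameter with $1\le h\le n$. Put $h_j=2^jh$ and $\Delta_j=Wh_j$ for $0\le j\le J$, where $J$ is the least index with $h_J\ge n$.

\begin{definition}[Landmarks]
Every vertex draws an independent uniform number from $[0,1]$. The set $\LL_j$ consists of the vertices whose number is at most $c\ln(nk)/h_j$, where $c$ is a large constant. Thus $\LL_0\supseteq\LL_1\supseteq\dots\supseteq\LL_J$.
\end{definition}

\begin{lemma}\label{lem:hit}
Fix a family of $(nk)^{O(1)}$ paths before the landmarks are drawn. With high probability, for every $j$, we have $|\LL_j|=\TL(n/h_j)$, and any $h_j$ consecutive vertices of a path in the family include a vertex of $\LL_j$.
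\end{lemma}
\begin{proof}
The expected size of $\LL_j$ is at most $cn\ln(nk)/h_j$, and $n/h_j\ge1/2$. So the size bound follows from Chernoff's bound. A fixed set of $h_j$ vertices misses $\LL_j$ with probability at most $(nk)^{-c}$. Take a union bound over the $(nk)^{O(1)}$ sets in question.
\end{proof}

Let $Z\subseteq V\setminus\{t\}$ be a set fixed before the landmarks are drawn. It will contain all the gates. We record the distances to landmarks in the following form.

\begin{definition}[Hop table]
Let $Y\subseteq Z$. A {\em hop table for $Y$} is a matrix $M$, with rows indexed by $V$ and columns indexed by $Z\cup\LL_0$, such that
\begin{enumerate}
\item[(H1)] $M(p,r)\ge d_Y(p,r)$ for all entries;
\item[(H2)] $M(p,z)=d_Y(p,z)$ for $z\in Z$;
\item[(H3)] $M(p,r)\le d^{\,h_j}_Y(p,r)$ for every $j$ and every $r\in\LL_j$.
\end{enumerate}
\end{definition}

\begin{definition}[Replacement table]
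For $\Gamma\subseteq Z$, the {\em replacement table} $T_\Gamma$ stores
\[T_\Gamma(p,u)=\dist_{G-\Gamma-\{u\}}(p,t)\]
for all distinct $p,u\notin\Gamma$ with $u\ne t$.
\end{definition}

We use one result as a black box, and only for Theorem \ref{thm:alg}. Recall that the distance product of two matrices is $(A\star B)(x,z)=\min_y\{A(x,y)+B(y,z)\}$.

\begin{lemma}[Alon, Galil and Margalit \cite{AGM97}; see also \cite{Zwi02}]\label{lem:product}
The distance product of two $\rho\times\rho$ matrices with entries in $\{0,\dots,\Delta\}\cup\{\infty\}$ can be computed in $\TL(\Delta\rho^{\omega})$ time.
\end{lemma}

In the next two sections we fix a set $\Gamma\subseteq Z$, chosen independently of the landmarks, and compute $T_\Gamma$ from a hop table $M$ for $\Gamma$. Write $T=T_\Gamma$. Compute a shortest path tree into $t$ in $G-\Gamma$, and let $d(p)=\dist_{G-\Gamma}(p,t)$. If $d(p)=\infty$ then $T(p,u)=\infty$ for all $u$, so we ignore such $p$.

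If $u$ is not on the tree path from $p$ to $t$, we call the pair $(p,u)$ {\em free}. In this case $T(p,u)=d(p)$. Otherwise $\dist_{G-\Gamma}(p,u)=d(p)-d(u)$, and the pair is of one of the following types.
\begin{itemize}
\item ($j$-Far Failure) $\Delta_j<d(p)-d(u)\le2\Delta_j$, for some $0\le j<J$.
\item (Near Failure) $d(p)-d(u)\le\Delta_0$.
\end{itemize}
The weights are positive integers. So each $p$ has at most $\Delta_0$ near failures and at most $\Delta_j$ failures that are $j$-far.

\section{Far Failures}\label{sec:far}
Let $(p,u)$ be $j$-far. Call $r$ a {\em $j$-relay} of $p$ if $r\in\LL_j\setminus\Gamma$, $r\neq p$ and $M(p,r)\le\Delta_j$. Note that this does not depend on $u$.

\begin{lemma}\label{lem:far}
Let $(p,u)$ be $j$-far. Every $j$-relay $r$ of $p$ satisfies $r\ne u$ and
\[T(p,u)\le M(p,r)+T(r,u).\]
With high probability, for every far pair with $T(p,u)<\infty$, some relay gives equality.
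\end{lemma}
\begin{proof}
By (H1), $G-\Gamma$ has a path from $p$ to $r$ of length at most $M(p,r)\le\Delta_j$. The distance from $p$ to $u$ exceeds $\Delta_j$, so this path does not contain $u$. This proves the first claim.

For the second claim, fix in advance a shortest path $Q$ from $p$ to $t$ in $G-\Gamma-\{u\}$. Since $|Q|\ge d(p)>Wh_j$, it has more than $h_j$ edges. By Lemma \ref{lem:hit}, one of the $h_j$ vertices following $p$ on $Q$ is a landmark $r\in\LL_j$. By (H3), $M(p,r)\le|Q[p,r]|\le\Delta_j$. Thus $r$ is a $j$-relay, and $M(p,r)+T(r,u)\le|Q|=T(p,u)$.
\end{proof}

A vertex $p$ has at most $\Delta_j$ failures that are $j$-far, and $\TL(n/h_j)$ relays for them. The product is $\TL(Wn)$ at every scale. Hence Lemma \ref{lem:far} involves $\TL(Wn^2)$ triples $(p,u,r)$ in total.

\section{Near Failures}\label{sec:near}
For a near pair $(p,u)$ we have $p\neq t$, and we simply try every first edge:
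\begin{equation}\label{eq:near}
T(p,u)=\min\{\,w(p,p')+T(p',u)\;:\;(p,p')\in E,\ p'\notin\Gamma\cup\{u\}\,\}.
\end{equation}
The near and far rules refer to each other, so we evaluate them together in an auxiliary graph.

\medskip
{\bf Building the auxiliary graph:} There is a sink, and a node $[p,u]$ for each entry of the table. If $(p,u)$ is free, then $[p,u]$ has an edge of weight $d(p)$ to the sink. If it is near, then $[p,u]$ has an edge of weight $w(p,p')$ to $[p',u]$ for each $p'$ in \eqref{eq:near}. If it is $j$-far, then $[p,u]$ has an edge of weight $M(p,r)$ to $[r,u]$ for each $j$-relay $r$ of $p$.

\medskip
{\bf Size and running time:} There are $O(n^2)$ nodes. The near pairs contribute at most $\sum_p\Delta_0\deg(p)=mWh$ edges, where $\deg$ is the out-degree. The far pairs contribute $\TL(Wn^2)$ edges. Walking up the tree from each $p$ classifies all pairs in $O(n^2)$ time. So we can build the graph, and run Dijkstra's algorithm backwards from the sink, in time nearly linear in its size.

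\medskip
{\bf Correctness:} We show that the distances to the sink form the table.

\begin{lemma}\label{lem:table}
Given a hop table for $\Gamma$, we can compute $T_\Gamma$ in $\TL(mWh+Wn^2)$ time, with high probability.
\end{lemma}
\begin{proof}
By \eqref{eq:near} and Lemma \ref{lem:far}, an edge of weight $x$ from $[p,u]$ to $[r,u]$ satisfies $T(p,u)\le x+T(r,u)$. An edge from $[p,u]$ to the sink has weight $T(p,u)$. So the distance from $[p,u]$ to the sink is at least $T(p,u)$.

Conversely, let $T(p,u)$ be finite. Either $(p,u)$ is free, or some edge out of $[p,u]$ satisfies the inequality above with equality. That edge has positive weight. By induction on $T(p,u)$, the distance to the sink is at most $T(p,u)$.
\end{proof}

\section{Generalizing to Multiple Versions of the Graph}\label{sec:many}
Call $\Gamma_1,\dots,\Gamma_q\subseteq V\setminus\{t\}$ a {\em slow sequence} if $\Gamma_1=\emptyset$ and consecutive sets differ in one vertex. In this section we prove the following.

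\begin{theorem}\label{thm:tables}
Given a slow sequence of length $q=O(k)$, all the tables $T_{\Gamma_1},\dots,T_{\Gamma_q}$ can be computed with high probability
\begin{enumerate}
\item[(a)] in $\TL(m\sqrt{Wnk}+kWn^2)$ time by a combinatorial algorithm, and
\item[(b)] in $\TL(Wn^{\omega}+kWn^2)$ time using fast matrix multiplication.
\end{enumerate}
\end{theorem}

Put $Z=\bigcup_i\Gamma_i$, so that $|Z|\le q$, and then draw the landmarks. We first show that one hop table, the one for $Z$, yields all the others. We then compute that table.

\subsection{Finding the hop tables of all versions}

\begin{lemma}\label{lem:pivot}
Let $M$ be a hop table for $Y\subseteq Z$, and let $y\in Y$. Then
\[M'(p,r)=\min\{M(p,r),\ M(p,y)+M(y,r)\}\]
is a hop table for $Y\setminus\{y\}$. It can be computed in $O(n^2)$ time.
\end{lemma}
\begin{proof}
Joining two $Y$-paths at $y$ gives a walk with no internal vertex in $Y\setminus\{y\}$. Removing its cycles gives a $(Y\setminus\{y\})$-path, which proves (H1).

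Conversely, a $(Y\setminus\{y\})$-path from $p$ to $r$ is either a $Y$-path, or splits at $y$ into two $Y$-paths. In the second case $M(p,y)$ is at most the length of the first part, by (H2) and $y\in Z$. If $r\in Z$, then $M(y,r)$ is at most the length of the second part, again by (H2). If $r\in\LL_j$ and the whole path has at most $h_j$ edges, then the same holds by (H3). This proves (H2) and (H3) for $M'$.
\end{proof}

\begin{lemma}\label{lem:all}
Given a hop table for $Z$, hop tables for $\Gamma_1,\dots,\Gamma_q$ can be computed in $\TL(kn^2)$ time.
\end{lemma}
\begin{proof}
For an interval $I$ of indices, let $Y_I=\bigcup_{i\in I}\Gamma_i$. We start with $I=[1,q]$, for which $Y_I=Z$, and halve recursively. Let $I'$ be a half of $I$. A vertex of $Y_I\setminus Y_{I'}$ lies in some, but not all, of the sets $\Gamma_i$ with $i\in I$. So it enters or leaves at one of the $|I|-1$ steps inside $I$. Thus fewer than $|I|$ applications of Lemma \ref{lem:pivot} turn a copy of the table for $Y_I$ into a table for $Y_{I'}$. The recursion makes $O(q\log q)$ applications and $O(q)$ copies, and its leaves are the required tables.
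\end{proof}

\subsection{Finding the first hop table}
The exact column $d_Z(\cdot,r)$ takes $\TL(m)$ time: run Dijkstra's algorithm backwards from $r$, and never scan the edges entering a vertex of $Z\setminus\{r\}$. Doing so for every column gives a hop table for $Z$ in $\TL(km+mn/h)$ time.

For $h=1$ we can do better with the method of Yuster and Zwick \cite{YZ05}. We include the proof, since we need their intermediate matrices.

\begin{lemma}\label{lem:yz}
For $h=1$, a hop table for $Z$ can be computed in $\TL(Wn^{\omega}+km)$ time, with high probability.
\end{lemma}
\begin{proof}
Compute the columns in $Z$ exactly, as above. Let $G^\circ$ be $G$ without the edges that enter $Z$. For $r\notin Z$, the $Z$-paths ending at $r$ are exactly the paths of $G^\circ$ ending at $r$.

We compute matrices $A_j$, indexed by $V\times\LL_j$, with the following property: $A_j(p,r)$ is at least $\dist_{G^\circ}(p,r)$, and at most the length of any path from $p$ to $r$ in $G^\circ$ with at most $h_j$ edges. Entries larger than $\Delta_j$ are replaced by $\infty$, which preserves the property. For $r\notin Z$ we then let $M(p,r)$ be the minimum of $A_j(p,r)$ over all $j$ with $r\in\LL_j$.

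Since $h_0=1$, we have $\LL_0=V$, and $A_0$ is the weight matrix of $G^\circ$ with zero diagonal. Let $B_j$ consist of the rows $\LL_j$ of $A_j$. Let $A_{j+1}$ consist of the columns $\LL_{j+1}$ of $A_j\star B_j\star B_j$. Its entries are clearly at least the distances.

For the upper bound, fix in advance, for each $p$, $r$ and $j$, a shortest path from $p$ to $r$ in $G^\circ$ among those with at most $2h_j$ edges. Suppose that $r\in\LL_{j+1}\subseteq\LL_j$. Starting at $p$, repeatedly advance to the last vertex of $\LL_j$ among the next $h_j$ vertices of the path. Such a vertex exists by Lemma \ref{lem:hit}, or because $r$ is within reach. Two steps either reach $r$ or advance more than $h_j$ edges, so three steps reach $r$. The path thus splits into at most three pieces, each with at most $h_j$ edges and each ending in $\LL_j$. As $B_j$ has zero diagonal, $A_{j+1}(p,r)$ is at most the length of the path.

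Let $\rho=|\LL_j|=\TL(n/h_j)$. Step $j$ consists of $O(n/\rho)$ products of $\rho\times\rho$ matrices with finite entries $O(Wh_j)$. By Lemma \ref{lem:product}, it takes $\TL(Wh_j\,n\rho^{\omega-1})=\TL(Wn^{\omega}h_j^{2-\omega})=\TL(Wn^{\omega})$ time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tables}]
Compute a hop table for $Z$, apply Lemma \ref{lem:all}, and apply Lemma \ref{lem:table} to each version. In total we apply Lemma \ref{lem:hit} to $\TL(kn^2)$ paths, all of which are fixed before the landmarks are drawn.

For (a), the time is $\TL(mn/h+kmWh+kWn^2)$, and we take $h=\lceil\sqrt{n/(kW)}\,\rceil$. For (b), take $h=1$ and use Lemma \ref{lem:yz}.
\end{proof}

\section{Finding the $k$ Shortest Simple Paths}\label{sec:reduction}
The algorithm works in rounds. The next lemma says what one round achieves.

\begin{lemma}[One round]\label{lem:round}
Suppose that we are given integers $\lambda\ge0$ and $\theta\ge1$ and the set $\KK(\lambda)$, where $|\KK(\lambda)|<k$. With one call to Theorem \ref{thm:tables} and $\TL(km)$ further time, we can output either
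\begin{enumerate}
\item[(i)] $k$ distinct $st$ paths of length at most $\lambda+2\theta-1$, or
\item[(ii)] the set $\KK(\lambda+\theta)$, which then has fewer than $k$ paths.
\end{enumerate}
\end{lemma}

We fix $\lambda$ and $\theta$ until Section \ref{sec:together}, and assume that the call to Theorem \ref{thm:tables} succeeds.

\subsection{Forks, chains and gates}\label{sec:gates}
Following \cite{Yen71,Law72,RZ12}, we divide the unknown paths among {\em tasks}. Each task owns a family of $st$ paths.
\begin{itemize}
\item A {\em fork} $(\pi,N)$ consists of a path $\pi$ that starts at $s$ and avoids $t$, and a vertex set $N$. It owns the $st$ paths that begin with $\pi$ and continue to a vertex outside $N$.
\item A {\em chain} $(P,i,j)$ consists of an $st$ path $P=u_0\dots u_\ell$ and indices $i\le j<\ell$, such that $P$ is a shortest $st$ path among those that begin with $P_i$. It owns the paths that leave $P$ at one of the {\em exits} $u_i,\dots,u_j$.
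\end{itemize}

Build the trie of $\KK(\lambda)$. Its nodes are the one-vertex path $s$ and all prefixes of the paths in $\KK(\lambda)$. A node is {\em branching} if it is the root or has at least two children. This term always refers to the trie of $\KK(\lambda)$, and not to paths found during the round. There are at most $k$ branching nodes.

The initial tasks are as follows. Each branching node $\pi$ gives the fork $(\pi,N)$, where $N$ is the set of last vertices of its children. The nodes that are neither branching nor leaves form $O(k)$ maximal runs along the trie. For each run, let $P$ be a shortest path of $\KK(\lambda)$ that begins with the first node of the run. The run is then $P_i,\dots,P_j$ for some $i\le j$, and it gives the chain $(P,i,j)$. This is a valid chain, since every path shorter than $P$ is in $\KK(\lambda)$. Classifying paths by their longest prefix in the trie, we see that the initial tasks partition the $st$ paths outside $\KK(\lambda)$.

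Call a chain $(P,i,j)$ {\em old} if $|P|\le\lambda$. Every old chain that we meet will be obtained from an initial chain by narrowing its range of exits. So none of $P_i,\dots,P_j$ is branching.

\begin{definition}[Gates]
The set of {\em gates} of an old chain $(P,i,j)$ is
\[\Gamma=\{u_d\;:\;d<i\text{ and }P_d\text{ is branching}\}.\]
\end{definition}

Narrowing an old chain does not change its gates. Traverse the trie depth first, starting with the empty set. Insert the last vertex of a branching node on entering the node, and delete it on leaving. The vertices of a prefix are distinct, so this gives a slow sequence of length at most $2k+1$. It contains the gate set of every initial chain. We apply Theorem \ref{thm:tables} to this sequence, once, at the start of the round. From now on, $T_\Gamma$ is available for the gate set $\Gamma$ of every old chain.

Fix a chain $(P,i,j)$, old or not. Let $G'=G-\{u_0,\dots,u_{i-1}\}$, and define
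\[\phi(x)=|P_i|+\dist_{G'}(u_i,x).\]
We discard the vertices of $G'$ with $\phi(x)=\infty$. By the definition of a chain, $P[u_i,t]$ is a shortest path in $G'$. Hence $\phi(u_a)=|P_a|$ for all $a\ge i$, and $\phi(t)=|P|$. The next lemma explains why deleting the gates is enough.

\begin{lemma}\label{lem:gate}
Let $(P,i,j)$ be an old chain with gates $\Gamma$, let $i\le a\le j$, and let $p$ be a vertex of $G'$. Let $R$ be a path from $p$ to $t$ in $G-\Gamma-\{u_a\}$ with $\phi(p)+|R|\le\lambda$. Then $R$ contains no vertex of $P_a$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $c$ be the smallest index with $u_c\in R$. Then $c<a$. We claim that $|P_c|\le\phi(p)+|R[p,u_c]|$. If $c<i$, this holds because $|P_c|\le|P_i|\le\phi(p)$. If $c\ge i$, then $R$ lies in $G'$, and the claim is the triangle inequality for $\phi(u_c)=|P_c|$.

By the choice of $c$, the walk $P'=P_c+R[u_c,t]$ is a path. Its length is at most $\phi(p)+|R|\le\lambda$, so $P'\in\KK(\lambda)$. Since $P'$ misses $u_a$, it leaves $P$ at some $u_d$ with $c\le d<a$, and this vertex lies on $R$. Both $P$ and $P'$ belong to $\KK(\lambda)$, so $P_d$ is branching. None of $P_i,\dots,P_j$ is branching, so $d<i$ and $u_d\in\Gamma$. But $R$ avoids $\Gamma$, a contradiction.
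\end{proof}

\subsection{Branches with small delay}\label{sec:lists}
A {\em branch} from an exit $u_b$ is a path $Q$ that starts at $u_b$ and has no other vertex on $P$. It may consist of $u_b$ alone. If it ends at $x$, its {\em delay} is $|P_b|+|Q|-\phi(x)$. Equivalently, the delay is the length of $Q$ under the nonnegative weights
\[\hat w(x,y)=\phi(x)+w(x,y)-\phi(y).\]

An earlier exit blocks fewer vertices than a later one. So we may replace a branch by one from an earlier exit, if this does not add much length. We show that $O(\log n)$ exits per vertex then suffice.

\begin{lemma}\label{lem:lists}
In $\TL(m)$ time we can compute, for each vertex $x$ that is an exit or lies off $P$, a list $\Lambda(x)$ of $O(\log n)$ pairs $(a,y)$ with the following properties.
\begin{enumerate}
\item[(a)] If $(a,y)\in\Lambda(x)$, then $i\le a\le j$, and some branch $Q$ from $u_a$ to $x$ has $|P_a|+|Q|=y$.
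\item[(b)] If a branch $Q$ from an exit $u_b$ to $x$ has delay less than $\theta$, then $\Lambda(x)$ contains a pair $(a,y)$ with $a\le b$ and $y\le|P_b|+|Q|+\theta-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an exit $u_a$, put $\Lambda(u_a)=\{(a,|P_a|)\}$. For the other vertices we use a recursive procedure. Its arguments are an interval $A$ of exits and a set $U$ of vertices off $P$. Initially $A$ consists of all exits, and $U$ of all vertices of $G'$ off $P$.

If $|A|=1$, let $A_1=A$. Otherwise let $A_1$ and $A_2$ be the first and second halves of $A$. Run Dijkstra's algorithm with the weights $\hat w$, from all exits of $A_1$ at once, using only edges that end in $U$. If $x\in U$ is reached at distance $\delta(x)$ from the exit $u_a$, append $(a,\phi(x)+\delta(x))$ to $\Lambda(x)$. If $|A|>1$, let $X=\{x\in U:\delta(x)<\theta\}$, and recurse on $(A_1,X)$ and $(A_2,U\setminus X)$.

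The recursion has depth $O(\log n)$, and calls at the same depth have disjoint arguments. A call scans only the edges leaving $A_1\cup U$. This gives the bounds on time and list size. Property (a) is immediate.

For (b), let $x$ lie off $P$. We follow the recursion, keeping $u_b$ in $A$ and the rest of $Q$ in $U$. If $|A|=1$, then $\delta(x)$ is at most the delay of $Q$, and we are done. Otherwise there are three cases.
\begin{enumerate}
\item $u_b\in A_1$. Every prefix of $Q$ has delay less than $\theta$, so all vertices of $Q$ after $u_b$ lie in $X$. We continue in the first call.
\item $u_b\in A_2$ and $Q$ avoids $X$. We continue in the second call.
\item $u_b\in A_2$ and $Q$ contains some $z\in X$. Then $\delta(x)\le\delta(z)+\hat w(Q[z,x])$, which is at most $\theta-1$ plus the delay of $Q$. The pair appended to $\Lambda(x)$ by this call comes from an exit in $A_1$, so it satisfies (b).\qedhere
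\end{enumerate}
\end{proof}

\subsection{Probing a chain}
Algorithm \ref{alg:probe} extends each listed branch by one edge. It then finishes along $P$ or with the help of the replacement table.

\begin{algorithm}[ht]
compute $\phi$ and the lists $\Lambda$\;
\ForEach{$(a,y)\in\Lambda(x)$, for all $x$, and each edge $(x,p)$ of $G'$ that is not an edge of $P$}{
  $y'\leftarrow y+w(x,p)$\;
  \If{$p=u_c$ with $c>a$, and $y'+|P[u_c,t]|\le\lambda+2\theta-1$}{
    \Return $a$\tcp*{Test A}
  }
  \If{the chain is old, $p\notin P$, $\phi(p)+T_\Gamma(p,u_a)\le\lambda$, and $y'+T_\Gamma(p,u_a)\le\lambda+2\theta-1$}{
    \Return $a$\tcp*{Test B}
  }
}
\Return {\em none}\;
\caption{$\PRB(P,i,j)$, where $\Gamma$ denotes the gates if the chain is old}
\label{alg:probe}
\end{algorithm}

Each edge is tested $O(\log n)$ times, so the algorithm takes $\TL(m)$ time.

\begin{lemma}\label{lem:sound}
If $\PRB$ returns $a$, then some $st$ path of length at most $\lambda+2\theta-1$ leaves $P$ at $u_a$.
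\end{lemma}
\begin{proof}
Let $Q$ be the branch from $u_a$ to $x$ given by Lemma \ref{lem:lists}(a). If Test A succeeded, then $P_a+Q+(x,u_c)+P[u_c,t]$ is a path of the required length. Its edge out of $u_a$ is not an edge of $P$, so it leaves $P$ at $u_a$.

If Test B succeeded, let $R$ be a shortest path from $p$ to $t$ in $G-\Gamma-\{u_a\}$. By Lemma \ref{lem:gate}, $R$ avoids $P_a$. So the walk $Q+(x,p)+R$ meets $P_a$ only at its first vertex, and its second vertex lies off $P$. Remove the cycles from the part that starts at the second vertex, and prepend $P_a$. The result is a path that leaves $P$ at $u_a$ and has length at most $y'+|R|\le\lambda+2\theta-1$.
\end{proof}

\begin{lemma}\label{lem:complete}
If the chain owns a path of length at most $\lambda+\theta$, then $\PRB$ does not return {\em none}.
\end{lemma}
\begin{proof}
Let $P^*$ be such a path, leaving $P$ at the exit $u_b$. Let $u_c$ be its next vertex on $P$. Since $P^*$ is simple, $c>b$, and $P^*[u_b,t]$ lies in $G'$. No edge of $P^*[u_b,u_c]$ is an edge of $P$.

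Let $x$ be the last vertex of $P^*[u_b,u_c]$ before $u_c$ such that the branch $P^*[u_b,x]$ has delay less than $\theta$. It exists because the branch consisting of $u_b$ has delay $0$. Let $p$ be the vertex after $x$ on $P^*$. By Lemma \ref{lem:lists}(b), $\Lambda(x)$ contains a pair $(a,y)$ with $a\le b$ for which
\begin{equation}\label{eq:y}
y'=y+w(x,p)\le|P^*[s,p]|+\theta-1.
\end{equation}
There are two cases.
\begin{enumerate}
\item $p=u_c$. Then $c>b\ge a$. As $P[u_c,t]$ is a shortest path in $G'$, we have $|P[u_c,t]|\le|P^*[u_c,t]|$. By \eqref{eq:y}, $y'+|P[u_c,t]|\le|P^*|+\theta-1\le\lambda+2\theta-1$. So Test A succeeds.

\item $p\notin P$. By the choice of $x$, the branch $P^*[u_b,p]$ has delay at least $\theta$. That is, $\phi(p)\le|P^*[s,p]|-\theta$. Therefore
\begin{equation}\label{eq:saving}
\phi(p)+|P^*[p,t]|\le|P^*|-\theta\le\lambda.
\end{equation}
The left side is at least $\phi(t)=|P|$, so the chain is old. The path $P^*[p,t]$ avoids $P_b$, which contains $\Gamma$ and $u_a$. Hence $T_\Gamma(p,u_a)\le|P^*[p,t]|$. The two inequalities of Test B now follow from \eqref{eq:saving} and \eqref{eq:y}.\qedhere
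\end{enumerate}
\end{proof}

\subsection{Completing a round}
\begin{proof}[Proof of Lemma \ref{lem:round}]
Set up the initial tasks and the tables as in Section \ref{sec:gates}. Start a collection of paths with $\KK(\lambda)$. While the collection has fewer than $k$ paths and some task remains, remove a task and process it as follows.

\medskip
{\bf Processing a fork $(\pi,N)$:} Let $u$ be the last vertex of $\pi$. Delete the other vertices of $\pi$ and the edges from $u$ to $N$, and run Dijkstra's algorithm from $u$. This finds a shortest path $P'$ owned by the fork. If there is none, or if $|P'|>\lambda+2\theta-1$, discard the fork. Otherwise add $P'$ to the collection, and let $v$ be the vertex after $u$ on $P'$. Create the fork $(\pi,N\cup\{v\})$. If $v\ne t$, also create the chain on $P'$ whose exits run from $v$ to the vertex before $t$. This is a valid chain, as $P'$ is shortest among the paths that begin with $\pi+(u,v)$. It is not old, as $P'\notin\KK(\lambda)$.

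\medskip
{\bf Processing a chain $(P,i,j)$:} Run $\PRB$. If it returns {\em none}, discard the chain. If it returns $a$, create the chains $(P,i,a-1)$ and $(P,a+1,j)$, omitting an empty one. They are valid, since $P$ remains shortest when its prefix is extended. Also create the fork $(P_a,\{u_{a+1}\})$ and process it at once. By Lemma \ref{lem:sound}, this adds a path to the collection.

\medskip
{\bf Correctness:} When a task is not discarded, its family is partitioned into the new path and the families of the new tasks. So the collected paths are distinct, and every other $st$ path belongs to a current or a discarded task. A discarded task owns no path of length at most $\lambda+\theta$. For forks this holds because $2\theta-1\ge\theta$, and for chains it is Lemma \ref{lem:complete}. If the collection reaches size $k$, we have outcome (i). Otherwise all tasks have been discarded. Then the collection contains $\KK(\lambda+\theta)$, and dropping the longer paths gives outcome (ii).

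\medskip
{\bf Running time:} There are $O(k)$ initial tasks, and building them takes $\TL(kn)$ time. Every step either discards a task, or adds a path and creates $O(1)$ tasks. So there are $O(k)$ steps, each taking $\TL(m)$ time.
\end{proof}

\subsection{Putting the rounds together}\label{sec:together}
\begin{proof}[Proof of Theorems \ref{thm:comb} and \ref{thm:alg}]
We maintain integers $\lambda<\mu$ such that $\KK(\lambda)$ is known and has fewer than $k$ paths. In addition, either $\mu=nW$, or we hold $k$ distinct $st$ paths of length at most $\mu$. Initially $\lambda=0$ and $\mu=nW$.

While $g=\mu-\lambda$ is at least $2$, apply Lemma \ref{lem:round} with $\theta=\lceil g/3\rceil$, using fresh landmarks. In outcome (i), set $\mu\leftarrow\lambda+2\theta-1$. In outcome (ii), set $\lambda\leftarrow\lambda+\theta$. The new gap $g'$ is $2\theta-1$ or $g-\theta$. In both cases $0\le g'-1\le\frac23(g-1)$. So $\mu=\lambda+1$ after $O(\log(nW))=O(\log n)$ rounds.

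If $\mu=nW$ at the end, then $\lambda\ge(n-1)W$. So $\KK(\lambda)$ contains every $st$ path, and we output it. Otherwise we hold $k$ paths of length at most $\lambda+1$. At least $k-|\KK(\lambda)|$ of them lie outside $\KK(\lambda)$, and these have length exactly $\lambda+1$. Adding $k-|\KK(\lambda)|$ of them to $\KK(\lambda)$ gives $k$ shortest paths.

With high probability, all $O(\log n)$ calls to Theorem \ref{thm:tables} succeed. Their cost dominates the remaining $\TL(km)$ time. Part (a) of that theorem gives Theorem \ref{thm:comb}, and part (b) gives Theorem \ref{thm:alg}.
\end{proof}

\section{Conditional Lower Bounds}\label{sec:lower}
We now prove Theorem \ref{thm:lower}. As usual, an algorithm is called combinatorial if it does not use fast matrix multiplication or similar algebraic methods.

\begin{conjecture}[\BMM]
For every $\epsilon>0$, no combinatorial algorithm, even a randomized one, multiplies two $\nu\times\nu$ Boolean matrices in $O(\nu^{3-\epsilon})$ time.
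\end{conjecture}

Vassilevska Williams and Williams \cite{VWW18} proved that this conjecture implies the same statement for detecting a triangle in a graph with $\nu$ vertices. Their reduction for $k=2$ uses one path with $\sqrt n$ exits, and so tests $\sqrt n$ vertices for membership in a triangle. The reduction in \cite{GJM20} gives each of $\sigma$ sources its own path with $\sqrt{n/\sigma}$ exits. We cannot simply put $k$ such paths side by side, because a detour could leave one path and join another. We rule this out by nesting the paths, in a way that resembles Parter's lower bound for fault tolerant BFS structures \cite{Par15}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $F$ be an undirected graph with $\nu=\lfloor\sqrt m\rfloor\le n$ vertices. Put
\[\ell=\lceil\sqrt{n/k}\,\rceil,\qquad \kappa=\lfloor k/4\rfloor,\qquad N=\kappa\ell=\Theta(\sqrt{nk}).\]
Let $f$ be the least integer with $\ell^f\ge N$. Since $\gamma<1$, $f$ is bounded by a constant. We assume that $n$ is large. Given a set $A$ of at most $N$ vertices of $F$, we build one \KSP{} instance that decides whether some vertex of $A$ lies in a triangle.

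\medskip
{\bf The frame:} Take the complete $\ell$-ary tree of height $f$, and keep only its first $N$ leaves and their ancestors. Each tree node $\tau$ has two vertices $\vin(\tau)$ and $\vout(\tau)$. Those of the root are $s$ and $t$. Put $C_d=10^d\ell^{d-1}$. An internal node $\tau$ of height $d$ has a directed {\em spine}
\[\vin(\tau)=x_1\to y_1\to x_2\to y_2\to\dots\to x_\ell\to y_\ell=\vout(\tau).\]
For its $i$-th child $\tau'$, we add two {\em hanging paths} on new internal vertices:
\begin{itemize}
\item one from $x_i$ to $\vin(\tau')$, with $(3\ell-i)C_d-2(i-1)$ edges;
\item one from $\vout(\tau')$ to $y_i$, with $(2\ell+i)C_d-2(\ell-i)$ edges.
\end{itemize}
Each has at least $2\ell C_d-2\ell$ edges. The direct route from $\vin(\tau)$ to $\vin(\tau')$ has length $(3\ell-i)C_d$, and the direct route from $\vout(\tau')$ to $\vout(\tau)$ has length $(2\ell+i)C_d$. The two vertices of a leaf are not joined. This acyclic graph is the {\em frame}. Put $\Sigma=\sum_{d=1}^f5\ell C_d$. We will use the bound
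\begin{equation}\label{eq:geo}
\textstyle\sum_{d'<d}\ell\,C_{d'}\le C_d/5.
\end{equation}

\medskip
{\bf Encoding $F$:} Add two vertices $b_1,b_2$ for each vertex $b$ of $F$, and an edge $b_1\to c_2$ whenever $b$ and $c$ are adjacent. Assign the vertices of $A$ to distinct leaves. If $a$ is assigned to the leaf $\alpha$, add the edges $\vin(\alpha)\to b_1$ and $b_2\to\vout(\alpha)$ for each neighbour $b$ of $a$. A path from $\vin(\alpha)$ to $\vout(\alpha)$ has at least three edges, and one with exactly three exists if and only if $a$ lies in a triangle.

\medskip
{\bf Size of the instance:} For $1\le d\le f$ there are at most $2N/\ell^{d-1}$ nodes of height $d-1$. The two hanging paths of each have at most $5\ell C_d=O(\ell^d)$ edges. So the hanging paths have $O(N\ell)=O(n)$ vertices in total. The number of internal nodes is
\[\textstyle\sum_{d=1}^f\lceil N/\ell^d\rceil\le2\kappa+f<k,\]
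so the spines have $O(k\ell)=O(n)$ vertices. The instance thus has $O(n)$ vertices and $O(n+\nu^2)=O(m)$ edges.

\medskip
{\bf Paths inside the frame:} We claim that fewer than $k$ of the $st$ paths inside the frame have length at most $\Sigma+3$. Such a path crosses each spine that it visits from left to right. Between $x_i$ and $y_i$ it takes either the spine edge or an {\em excursion} through the $i$-th child, which must be an internal node. A path with at most one excursion per visited node is determined by the deepest node that it visits. So there are fewer than $k$ such paths.

Any other path has a highest node $\tau$ with two or more excursions, say at height $d$. Each proper ancestor of $\tau$, at height $d'$, has exactly one excursion and contributes $5\ell C_{d'}$ through its spine and hanging paths. The node $\tau$ contributes four hanging paths, of total length at least $8\ell C_d-8\ell$. By \eqref{eq:geo}, $\sum_{d'\le d}5\ell C_{d'}\le6\ell C_d$, and $2\ell C_d-8\ell>3$. So the path is longer than $\Sigma+3$.

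\medskip
{\bf Paths that leave the frame:} We claim that such an $st$ path of length at most $\Sigma+3$ exists if and only if some vertex of $A$ lies in a triangle. If the vertex assigned to $\alpha$ lies in a triangle, take the direct route from $s$ to $\vin(\alpha)$, three edges to $\vout(\alpha)$, and the direct route to $t$. This is a path of length $\Sigma+3$.

Conversely, consider an $st$ path that first leaves the frame at $\vin(\alpha)$ and last enters it at $\vout(\alpha')$. For the ancestor of $\alpha$ at height $d$, let $i_d$ be the index of its child that leads to $\alpha$. Define $i'_d$ in the same way for $\alpha'$. The part of the path up to $\vin(\alpha)$ visits $x_1,\dots,x_{i_d}$ on the spine of that ancestor. The part from $\vout(\alpha')$ onwards visits $y_{i'_d},x_{i'_d+1},\dots,y_\ell$ on the spine of the corresponding ancestor of $\alpha'$. Excursions only add length, and the middle part has at least three edges. So the path has length at least
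\[\Sigma+3+\textstyle\sum_{d=1}^f(i'_d-i_d)\,C_d .\]
Suppose that $\alpha\ne\alpha'$, and let $d$ be the height of their lowest common ancestor. If $i'_d<i_d$, then both the first and the last part visit the vertex $x_{i_d}$ of this ancestor, which is impossible for a simple path. If $i'_d>i_d$, then the sum is positive by \eqref{eq:geo}, and the path is too long. Hence $\alpha=\alpha'$ and the middle part has exactly three edges. These give a triangle.

\medskip
{\bf The reduction:} By the two claims, some vertex of $A$ lies in a triangle if and only if the $k$ shortest paths include one that leaves the frame and has length $\Sigma+3$. Since $m=\Omega(nk)$, we can cover the vertices of $F$ by $O(\sqrt{m/(nk)})$ sets $A$. Each instance is built in $O(m)$ time. An algorithm with running time $O((m\sqrt{nk})^{1-\epsilon})$ would therefore detect a triangle in $F$ in time
\[O\big(m^{3/2-\epsilon}+m^{5/4}\big)=O\big(\nu^{3-2\epsilon}+\nu^{5/2}\big),\]
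contradicting the conjecture.
\end{proof}

\end{document}
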